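\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

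\title{On de Rham's decomposition theorem for spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC-class 2020:} 58B34 (Primary), 46L87, 53C29 (Secondary).\\
\textit{Keywords:} Spectral triples, spectral distance, Pythagoras theorem, de Rham decomposition.}}

\begin{abstract}
We prove a noncommutative de Rham decomposition theorem. Up to one-point spaces, every unital $\theta$-summable spectral triple with finite diameter for Connes' distance is a product of at most countably many prime spectral triples. The prime factors are unique, not only up to equivalence but as subalgebras. No regularity, orientability or real structure is assumed. It follows that common factors can be cancelled, that roots are unique, and that the isometry group is determined by those of the primes. The proof plays the Pythagoras relation for the Lipschitz seminorm against the additivity of the oscillation. We give counterexamples of infinite diameter.
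\end{abstract}

\section{Introduction}

A closed connected Riemannian manifold $\Sigma$ is the product of $\Sigma_1$ and $\Sigma_2$ when its geodesic distance obeys Pythagoras' equality
\begin{equation}\label{eq:pyth}
d(x,y)^2=d_1(x_1,y_1)^2+d_2(x_2,y_2)^2 .
\end{equation}
In the Euclidean plane, such an equality holds for every pair of orthogonal axes. De Rham's theorem \cite{dR}, extended by Eschenburg and Heintze \cite{EH} to manifolds that are not simply connected, says that Euclidean factors are the only source of this ambiguity. In particular, $\Sigma$ is a product of indecomposable manifolds in exactly one way.

Analogous theorems are known for Euclidean lattices \cite{Kne}, finite connected graphs \cite{Sab}, finite metric spaces \cite{AF} and finite-dimensional geodesic spaces \cite{FL}. Recently, Lytchak \cite{Lyt} has studied uniqueness of decompositions of metric spaces, and Ulam's question on isometric squares, through the commutation of factor projections. Ishiki \cite{Ish} has treated cancellation and roots for compact metric spaces.

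In noncommutative geometry, $\Sigma$ is replaced by a spectral triple $X$ and $d$ by Connes' distance between states \cite{Con89,Con94}. The product $X_1\times X_2$ has Dirac operator $D_1\otimes1+\gamma_1\otimes D_2$. D'Andrea and Martinetti \cite{DM} asked how much of \eqref{eq:pyth} holds in this setting. For product states of unital triples they proved
\begin{equation}\label{eq:DM}
\sqrt{d_1^2+d_2^2}\;\leq\; d\;\leq\; d_1+d_2 ,
\end{equation}
and they showed that the first inequality can be strict, already for manifolds. Cases of equality are studied in \cite{DA}, and compactness of the product metric in \cite{Kaad,AK}. All these works go from the factors to the product.

Here we go the opposite way, and ask whether a product determines its factors. The classical arguments do not apply. There may be no points, geodesics or holonomy, and the state space of a product is not a metric product: it contains entangled states, and even on product states one only has \eqref{eq:DM}.

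We show that the conclusion of de Rham's theorem holds nevertheless. Every unital $\theta$-summable spectral triple $X$ of finite diameter has a factorization
\begin{equation}\label{eq:intro}
X\sim\prod_{i\in I}X_i ,\qquad \sum_{i\in I}\diam(X_i)^2\leq\diam(X)^2 ,
\end{equation}
into at most countably many primes, and every decomposition of $X$ as a product is obtained by grouping them (Theorem~\ref{thm:prime}). The sign $\sim$ means that spectral triples over the algebra $\C$ are disregarded. Little is lost in this way, since the primes and the spectrum of $D^2$ determine $X$ up to unitary equivalence $\simeq$. In particular, for triples of finite diameter,
\begin{equation}\label{eq:cancel}
X\times Z\simeq Y\times Z\ \Longrightarrow\ X\simeq Y ,\qquad\qquad X^n\simeq Y^n\ \Longrightarrow\ X\simeq Y .
\end{equation}
The main step is that two product decompositions of a connected triple have a common refinement as soon as one of the four factors has finite diameter (Theorem~\ref{thm:main}). We know of no earlier uniqueness theorem for products of spectral triples. The algebras are arbitrary, so the phenomenon differs from prime factorization of von Neumann algebras as in \cite{OP}: the rigidity comes from the Dirac operator.

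Several ideas are borrowed. The metric estimates of \S\ref{sec:prod} are those of \cite{DM}. Looking for indecomposable objects at the bottom of a spectrum imitates the short vectors of \cite{Kne} and the short generators of \cite{EH}. The final contradiction is the two-dimensional case of Cunningham's theorem that $L$-projections commute \cite{Cun}. Boolean algebras of tensor factorizations and their additive vectors were studied, in other settings, by Araki and Woods \cite{AW}, Tsirelson \cite{Tsi} and Vidmar \cite{Vid}.

Definitions are collected in \S\ref{sec:def}, and \S\ref{sec:man} describes the case of manifolds. The refinement theorem is proved in \S\ref{sec:main}. After a discussion of one-point spaces in \S\ref{sec:pt}, we prove \eqref{eq:intro} and \eqref{eq:cancel} in \S\ref{sec:prime}. Two counterexamples are given in \S\ref{sec:ex}.

\section{Spectral distance and products}\label{sec:def}

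Hilbert spaces are separable and nonzero. We write $[S]$ for the closed linear span of $S$, and $M\vee N$ for the von Neumann algebra generated by $M$ and $N$. Tensor products of algebras are spatial, except for the algebraic one, denoted by $\odot$. The \emph{oscillation} $\osc(a)$ of a selfadjoint element $a$ is the diameter of its spectrum.

We use repeatedly von Neumann's alternating projection theorem: if $p,q$ are orthogonal projections on a real or complex Hilbert space, then $(pq)^n$ converges strongly to the projection onto $\ran p\cap\ran q$.

\subsection{Spectral triples}

All spectral triples $(\A,\HH,D,\gamma)$ are unital, even and \emph{$\theta$-summable}, meaning that $\tr\,e^{-tD^2}<\infty$ for all $t>0$. This includes all finitely summable triples. An odd triple enters through its \emph{double} $(\A,\HH\otimes\C^2,D\otimes\sigma_1,1\otimes\sigma_3)$, which has the same distance.

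Let $\Pi_\mu$ be the projection onto $\ker(D^2-\mu)$, for $\mu\in\R$. The linear span $\HH^0$ of the ranges of the $\Pi_\mu$ is a core for $D$. For $a\in M:=\A''$ put
$$
L(a):=\sup\big\{|\inner{Du,av}-\inner{u,aDv}| : u,v\in\HH^0,\ \|u\|=\|v\|=1\big\}.
$$
This is $\|[D,a]\|$ when the commutator is bounded, in which case $a$ is called \emph{Lipschitz}, and it is $\infty$ otherwise. The seminorm $L$ is $\sigma$-weakly lower semicontinuous.

The algebra of a product depends on the choice of a completion. To avoid this choice we keep only $M$. Thus a spectral triple is a datum $X=(M,\HH,D,\gamma)$, where $M$ is a von Neumann algebra commuting with $\gamma$ whose Lipschitz elements are $\sigma$-weakly dense. Smaller algebras are discussed in Remark~\ref{rem:alg}.

Connes' distance between states of $M$, and the diameter, are
\begin{align*}
d(\varphi,\varphi')&=\sup\{\varphi(a)-\varphi'(a): a=a^*\in M,\ L(a)\leq1\},\\
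\diam(X)&=\sup d=\sup\{\osc(a): a=a^*\in M,\ L(a)\leq1\}.
\end{align*}
We call $X$ \emph{connected} if $L(a)=0$ only for scalar $a\in M$. A triple of finite diameter is connected. Closed connected manifolds, connected finite triples and noncommutative tori (\S\ref{sec:tori}) have finite diameter.

We write $X\simeq X'$ if a unitary carries $M$ to $M'$ and $D$ to $D'$. We write $X\cong X'$ if it also carries $\gamma$ to $\gamma'$.

\subsection{Products}\label{sec:prod}

The product of two spectral triples is
$$
X_1\times X_2=(M_1\otimes M_2,\ \HH_1\otimes\HH_2,\ D_1\otimes1+\gamma_1\otimes D_2,\ \gamma_1\otimes\gamma_2).
$$
It is associative and, through the graded flip, commutative up to $\cong$. We regard $M_1$ and $M_2$ as subalgebras of $M$, which does not change the seminorms of their elements. The two summands of $D$ anticommute, so that
\begin{equation}\label{eq:D2}
D^2=D_1^2\otimes1+1\otimes D_2^2 .
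\end{equation}
A normal product state $\psi_1\otimes\psi_2$ of $M$ has two \emph{slice maps}, $\id\otimes\psi_2:M\to M_1$ and $\psi_1\otimes\id:M\to M_2$. They are normal conditional expectations. The next lemma is essentially \cite[Theorem 5, Lemmas 8--10]{DM}.

\begin{lemma}\label{lem:pyth}
In a product $X=X_1\times X_2$:
\begin{itemize}\itemsep=0pt
\item[i)] slice maps do not increase $L$;
\item[ii)] for selfadjoint $a_i\in M_i$,
\begin{equation}\label{eq:two}
L(a_1+a_2)^2\leq L(a_1)^2+L(a_2)^2,\qquad \osc(a_1+a_2)=\osc(a_1)+\osc(a_2);
\end{equation}
\item[iii)] $\diam(X)^2\geq\diam(X_1)^2+\diam(X_2)^2$;
\item[iv)] $X$ is connected if $X_1$ and $X_2$ are.
\end{itemize}
\end{lemma}

\begin{proof}
As forms on $\HH^0=\HH_1^0\odot\HH_2^0$, the commutators $[D_1\otimes1,a]$ and $[\gamma_1\otimes D_2,a]$ are the odd and even parts of $[D,a]$ for the grading $\gamma_1\otimes1$. Both are therefore bounded by $L(a)$. Extending $\psi_2$ to a normal state of $\B(\HH_2)$, we get $[D_1,(\id\otimes\psi_2)a]=(\id\otimes\psi_2)[D_1\otimes1,a]$. The other slice is similar, and (i) follows.

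For Lipschitz $a_i$, the operators $[D,a_1]$ and $[D,a_2]$ are skew-adjoint and anticommute, so the square of their sum is the sum of their squares. The spectrum of $a_1+a_2$ is the sum of the two spectra. This proves (ii). Applying (ii) to $a_1\cos t+a_2\sin t$ and optimizing gives (iii).

If $L(a)=0$ and the factors are connected, then all slices of $a$ are scalars. So $(\psi_1\otimes\psi_2)(a)$ depends on neither $\psi_1$ nor $\psi_2$, and $a$ is a scalar.
\end{proof}

\section{Products of manifolds}\label{sec:man}

For a closed connected oriented manifold $\Sigma$, let $X_\Sigma$ be the Hodge--Dirac spectral triple on differential forms, with $M=L^\infty(\Sigma)$. Then $L$ is the Lipschitz constant, and $X_{\Sigma_1\times\Sigma_2}\cong X_{\Sigma_1}\times X_{\Sigma_2}$ \cite[\S3.2]{DM}. In this case, the existence of a common refinement is a statement about the algebras alone.

\begin{prop}\label{prop:man}
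Let $\Sigma=\Sigma_1\times\Sigma_2=\Sigma_1'\times\Sigma_2'$ be two Riemannian decompositions, and put $A_{ij}=C(\Sigma_i)\cap C(\Sigma_j')$. Suppose that $C(\Sigma_i)=A_{i1}\otimes A_{i2}$ and $C(\Sigma_j')=A_{1j}\otimes A_{2j}$. Then there are metric spaces $\Sigma_{ij}$ with $\Sigma_i=\Sigma_{i1}\times\Sigma_{i2}$ and $\Sigma'_j=\Sigma_{1j}\times\Sigma_{2j}$ isometrically.
\end{prop}

\begin{proof}
Topologically, $\Sigma$ is the product of the spectra $\Sigma_{ij}$ of the $A_{ij}$. Give $\Sigma_{ij}$ the metric $d_{ij}$ of its fibre through a base point $o$. Take two points whose coordinates in $\Sigma_{21}$ and $\Sigma_{22}$ are those of $o$. By \eqref{eq:pyth}, their squared distance is $d_1^2$ in the first decomposition and $d_{11}^2+d_{12}^2$ in the second. The other three cases are alike.
\end{proof}

The hypothesis will follow from Theorem~\ref{thm:main} and Remark~\ref{rem:alg}. To see why boundedness should matter, note that a bounded convex body in the plane is a rectangle for at most one pair of axes. The proof in the next section extracts such a two-dimensional picture from an arbitrary spectral triple.

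\section{Common refinement for products of spectral triples}\label{sec:main}

Let $\omega$ be the Gibbs state of $X$,
$$
\omega(a)=\tr(ae^{-D^2})/\tr(e^{-D^2}),\qquad a\in M .
$$
It is faithful and normal. By \eqref{eq:D2}, it is a product state for every decomposition of $X$.

\begin{thm}\label{thm:main}
Let $X$ be a connected spectral triple with two decompositions
$$
X\cong X_1\times X_2\cong Y_1\times Y_2,\qquad M=M_1\otimes M_2=N_1\otimes N_2 ,
$$
and assume that $X_1$ has finite diameter. Let $E_i:M\to M_i$ and $F_j:M\to N_j$ be the slice maps of $\omega$, and put $M_{ij}=M_i\cap N_j$. Then:
\begin{itemize}\itemsep=0pt
\item[i)] $E_iF_j=F_jE_i$, and the Lipschitz elements of $M_{ij}$ are $\sigma$-weakly dense in it;
\item[ii)] $M_i=M_{i1}\otimes M_{i2}$ and $N_j=M_{1j}\otimes M_{2j}$.
\end{itemize}
\end{thm}

\noindent
A first consequence is that an unfluctuated almost-commutative geometry determines its two factors.

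\begin{cor}
Let $\Sigma,\Sigma'$ be closed connected oriented manifolds, and let $F,F'$ be connected finite triples. Any isomorphism $X_\Sigma\times F\cong X_{\Sigma'}\times F'$ carries $L^\infty(\Sigma)$ to $L^\infty(\Sigma')$, and the algebra of $F$ to that of $F'$.
\end{cor}

\begin{proof}
By (i), $M_{12}$ and $M_{21}$ are finite-dimensional algebras of Lipschitz functions on a connected manifold, so they equal $\C$. Now apply (ii).
\end{proof}

\subsection{Proof of the main theorem}

Let $\Omega=e^{-D^2/2}/\|e^{-D^2/2}\|_2$, a unit vector in the space of Hilbert--Schmidt operators on $\HH$, and let $\K=[M\Omega]$. This is the GNS space of $\omega$, with $M$ acting by left multiplication. The two decompositions give
$$
\K=\K_1\otimes\K_2=\K_1'\otimes\K_2',\qquad \Omega=\Omega_1\otimes\Omega_2=\Omega_1'\otimes\Omega_2' .
$$
Call an operator on $\K$ \emph{split} if it is an elementary tensor for both decompositions. We use three sources of split operators.

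The first is the modular group $\Delta^{it}$ of $(M,\Omega)$ \cite{Tak}. The second is the compression $C$ to $\K$ of the map $\eta\mapsto\Omega\eta\Omega$. It is compact, positive and injective. The third comes from the quadratic form
$$
\E(\eta)=\sum_{\mu,\mu'}\big\|[D,\Pi_\mu\eta\Pi_{\mu'}]\big\|_2^2\ \in[0,\infty],\qquad\eta\in\K .
$$
This form is lower semicontinuous, hence closed. It is densely defined, because $\E(a\Omega)=\|[D,a]\Omega\|_2^2$ for Lipschitz $a$. Let $\Lambda\geq0$ be the associated selfadjoint operator.

\begin{lemma}\label{lem:kernel}
The operators $e^{-s\Lambda}$, $s>0$, are split, and $\bigcap_{t\in\R}\Delta^{it}\ker\Lambda=\C\Omega$.
\end{lemma}

\begin{proof}
In the definition of $\E$, we may replace the $\Pi_\mu$ by the finer family of products of eigenprojections of $D_1^2$ and $D_2^2$, since these commute with $D$. Each resulting block $\zeta$ of an element of $\K$ commutes with $\gamma_1\otimes1$. Hence
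$$
[D,\zeta]=[D_1\otimes1,\zeta]+(\gamma_1\otimes1)[1\otimes D_2,\zeta].
$$
The two terms have opposite parity for $\gamma_1\otimes1$, so they are orthogonal. Thus $\E=\E_1\otimes1+1\otimes\E_2$ as forms with values in $[0,\infty]$. Here $\E_i$ is the form of $X_i$, and $(\E_1\otimes1)(\sum_k\eta_k\otimes f_k)=\sum_k\E_1(\eta_k)$ for an orthonormal basis $(f_k)$ of $\K_2$. It follows that $e^{-s\Lambda}=e^{-s\Lambda_1}\otimes e^{-s\Lambda_2}$. The same holds for the second decomposition.

The intersection in the statement contains $\Omega$. It is invariant under $\Delta^{it}$, so the vectors of $\mathrm{dom}\,\Delta^{1/2}$ are dense in it. Let $\eta$ be such a vector. Since $M\Omega$ is a core for the Tomita operator, there are $a_n\in M$ with $a_n\Omega\to\eta$ and $a_n^*\Omega\to\eta^\sharp$ for some $\eta^\sharp$. On $\HH^0$, the operators $a_n$ and $a_n^*$ then converge pointwise to $x=\eta\Omega^{-1}$ and $x^\sharp=\eta^\sharp\Omega^{-1}$, which are formal adjoints of each other.

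As $\E(\eta)=0$, the operator $x$ preserves each eigenspace of $D$, and hence so does $x^\sharp$. Let $h$ be $x+x^\sharp$ or $i(x-x^\sharp)$. It is a direct sum of Hermitian matrices, and a pointwise limit on $\HH^0$ of selfadjoint elements $h_n\in M$. For $u\in\HH^0$,
$$
(h_n+i)^{-1}(h+i)u-u=(h_n+i)^{-1}(h-h_n)u\to0 .
$$
Since $(h+i)\HH^0=\HH^0$, the bounded operator $(h+i)^{-1}$ is the strong limit of $(h_n+i)^{-1}$, and so lies in $M$. It commutes with $D$, so it is a scalar by connectedness. Therefore $x$ is a scalar and $\eta\in\C\Omega$.
\end{proof}

The operator $\Lambda$ need not have a spectral gap. The next lemma creates one, at the price of moving $\Omega$ slightly.

\begin{lemma}\label{lem:T}
There are split, compact, positive and injective operators $T_n$ of norm one that converge in norm to the projection $p_\Omega$ onto $\C\Omega$.
\end{lemma}

\begin{proof}
The operators $\Delta^{it}$ and $e^{-s\Lambda}$ generate a semigroup of split contractions with injective adjoints. Its strong closure is again a semigroup, and it contains the projection onto each $\Delta^{it}\ker\Lambda$. By alternating projections, it contains the projections onto finite intersections of these subspaces. By Lemma~\ref{lem:kernel}, it then contains $p_\Omega$.

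As $\K$ is separable, there is a sequence $B_n$ in the semigroup with $B_n\to p_\Omega$ strongly. Since $C^{1/2}$ is compact, $B_nC^{1/2}\to p_\Omega C^{1/2}$ in norm. So $B_nCB_n^*\to\inner{\Omega,C\Omega}\,p_\Omega$ in norm, and it remains to normalize.
\end{proof}

For large $n$, the top eigenvalue $1$ of $T_n$ is simple, and we can choose unit eigenvectors $\xi_n\to\Omega$. Fix such an $n$ and drop it from the notation. Write $T=T_1\otimes T_2$ with positive factors of norm one. Then $\xi=\xi_1\otimes\xi_2$ with $T_i\xi_i=\xi_i$. Likewise $\xi=\xi_1'\otimes\xi_2'$ in the second decomposition.

Hence $\psi=\inner{\xi,\,\cdot\;\xi}$ is a product state of $M$ for both decompositions, and its support $e\in M$ is an elementary tensor for both. Put
$$
\wt M=eMe,\qquad \wt M_i=eM_ie,\qquad \wt N_j=eN_je,\qquad \wt\K=[\wt M\xi].
$$
Then $\wt M=\wt M_1\otimes\wt M_2=\wt N_1\otimes\wt N_2$, and $\xi$ is separating for $\wt M$. Let $P_i$ and $Q_j$ be the projections of $\wt\K$ onto $[\wt M_i\xi]$ and $[\wt N_j\xi]$. With the usual identifications,
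$$
\wt\K=\ran P_1\otimes\ran P_2=\ran Q_1\otimes\ran Q_2 ,
$$
and $P_1P_2=Q_1Q_2$ is the projection onto $\C\xi$.

Let $\widehat E_i,\widehat F_j$ be the slice maps of $\psi$ on $M$, and $\wt E_i,\wt F_j$ those on $\wt M$. For $a\in M$ write $\bar a=eae\,\xi$. For $a\in M$ and $b\in\wt M$, one checks on elementary tensors that
\begin{equation}\label{eq:bar}
P_i\bar a=\overline{\widehat E_i(a)},\quad Q_j\bar a=\overline{\widehat F_j(a)},\quad P_ib\xi=\wt E_i(b)\xi,\quad Q_jb\xi=\wt F_j(b)\xi .
\end{equation}
The diameter is used only in the following lemma.

\begin{lemma}\label{lem:oblique}
Let $W\subset\wt\K$ be a finite-dimensional subspace, invariant under all $P_i$ and $Q_j$, on which $P_1+P_2=Q_1+Q_2=1$. If $W\cap\ran P_i\cap\ran Q_j=0$ for all $i,j$, then $W=0$.
\end{lemma}

\begin{proof}
Suppose that $W\neq0$. For $w\in W$ we have $\inner{\xi,w}=\inner{\xi,(P_1+P_2)w}=2\inner{\xi,w}$, so $W\perp\xi$. By the hypothesis on intersections, $P_1W\neq0$, and the eigenvalues of $P_1Q_1$ on $P_1W$ lie strictly between $0$ and $1$. Let $v_1\in P_1W$ be a unit eigenvector, and let $V$ be the real span of $Q_1v_1$ and $Q_2v_1$.

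This is a Euclidean plane, invariant under the four projections. It has two pairs of orthogonal axes, $(P_1V,P_2V)$ and $(Q_1V,Q_2V)$, and these four lines are distinct. In particular, no line of $V$ is invariant under all four projections.

\smallskip
\noindent\emph{Step 1: averaging in the Lipschitz ball.} Let $\mathcal X$ be the set of real-linear maps $x$ from $V$ to the selfadjoint part of $M$ such that
$$
\psi(x(v))=0,\qquad L(x(v))\leq\|v\|\qquad\forall\,v\in V .
$$
Define
$$
(\Theta_Px)(v)=\sum_i\widehat E_i\big(x(P_iv)\big),\qquad(\Theta_Qx)(v)=\sum_j\widehat F_j\big(x(Q_jv)\big).
$$
By Lemma~\ref{lem:pyth},
$$
L\big((\Theta_Px)(v)\big)^2\leq\|P_1v\|^2+\|P_2v\|^2=\|v\|^2 .
$$
So $\Theta_P$ preserves $\mathcal X$, and so does $\Theta_Q$.

The vectors $\bar a$ with $a$ Lipschitz are dense in $\wt\K$, and $v_1\perp\xi$. Hence there is $a=a^*\in M$ with $\psi(a)=0$, $L(a)\leq1$ and $\inner{v_1,\bar a}\neq0$. Put $x_0(v)=\inner{v_1,v}\,a$ and $x_k=(\Theta_P\Theta_Q)^kx_0\in\mathcal X$.

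\smallskip
\noindent\emph{Step 2: the limit.} The real-linear maps $V\to\wt\K$ form a real Hilbert space for the Hilbert--Schmidt inner product. By \eqref{eq:bar}, the map $x\mapsto\bar x$ turns $\Theta_P$ and $\Theta_Q$ into the orthogonal projections
$$
y\mapsto\sum_iP_iyP_i,\qquad y\mapsto\sum_jQ_jyQ_j
$$
of this space. So $\bar x_k$ converges to the projection $y$ of $\bar x_0$ onto their common fixed subspace. That subspace contains the inclusion $\iota:V\to\wt\K$ and also $i\iota$. Since $\inner{v_1,\bar a}\neq0$, the map $\bar x_0$ is not orthogonal to both, and hence $y\neq0$.

The values of $y$ are orthogonal to $\xi$, so $P_1P_2$ and $Q_1Q_2$ vanish on them. The fixed point equations therefore give
\begin{equation}\label{eq:intertw}
P_iy=yP_i,\qquad Q_jy=yQ_j .
\end{equation}
The kernel of $y$ is then invariant, so $y$ is injective.

\smallskip
\noindent\emph{Step 3: the limit takes bounded values.} For $k\geq1$, the element $x_k(v_1)$ lies in $M_1$. It is selfadjoint, has $\psi$-mean zero and satisfies $L\leq1$. So $\|x_k(v_1)\|\leq\diam(X_1)$. Taking a $\sigma$-weak cluster point, we get $y(v_1)=b_1\xi$ with $b_1=b_1^*\in\wt M$.

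By \eqref{eq:bar} and \eqref{eq:intertw}, $y(Q_jv_1)=\wt F_j(b_1)\xi$. The vectors $Q_jv_1$ span $V$. Hence $y(v)=b(v)\xi$ for an injective real-linear map $b$ from $V$ to the selfadjoint elements of $\wt M$ with $\psi$-mean zero. By \eqref{eq:intertw}, $b(P_iv)\in\wt M_i$ and $b(Q_jv)\in\wt N_j$.

\smallskip
\noindent\emph{Step 4: two parallelograms.} Let $|||v|||=\osc(b(v))$, computed in $\wt M$. This is a norm on $V$. The oscillation is additive for both tensor decompositions of $\wt M$, as in \eqref{eq:two}, so
$$
|||v|||=|||P_1v|||+|||P_2v|||=|||Q_1v|||+|||Q_2v||| .
$$
By the first equality, the unit ball is a parallelogram with vertices on the lines $P_iV$. By the second, its vertices lie on the lines $Q_jV$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:corner}
Each subspace $[\wt M_i\xi]$ is the tensor product of a closed subspace of $\K_1'$ and a closed subspace of $\K_2'$.
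\end{lemma}

\begin{proof}
Put $R_{ij}=\wt M_i\cap\wt N_j$ and $\RR_{ij}=[R_{ij}\xi]$. We claim that
\begin{equation}\label{eq:Rij}
\RR_{ij}=\ran P_i\cap\ran Q_j .
\end{equation}
The inclusion $\subset$ is clear. For $b_0\in\wt M$, let $b$ be a $\sigma$-weak cluster point of the sequence $(\wt E_i\wt F_j)^k(b_0)$. Then $b\xi$ is the projection of $b_0\xi$ onto the right-hand side. Since $\xi$ is separating, $\wt E_i(b)=\wt F_j(b)=b$, that is $b\in R_{ij}$. This proves the claim.

The four algebras $R_{ij}$ commute with each other. Put $\RR_i=[R_{i1}R_{i2}\xi]$ and $\RR=[R_{11}R_{12}R_{21}R_{22}\xi]$. Then
\begin{align*}
\RR_i&=\RR_{i1}\otimes\RR_{i2}&&\text{in the second decomposition,}\\
\RR&=\RR_1\otimes\RR_2&&\text{in the first decomposition.}
\end{align*}
The same holds with the roles of the two decompositions exchanged. In particular, $\RR$ is invariant under all $P_i$ and $Q_j$. It suffices to prove that $\RR=\wt\K$, for then $[\wt M_i\xi]=\RR_i$.

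Let $\wt T$ be the compression of $T$ to $\wt\K$. It is compact, positive and injective, and it is an elementary tensor for both decompositions, with factors fixing the $\xi_i$ and the $\xi_j'$. So $\wt T$ commutes with all $P_i$ and $Q_j$. By \eqref{eq:Rij} it preserves each $\RR_{ij}$, hence each $\RR_i$, hence $\RR$. Its norm $\kappa$ on $\wt\K\ominus\C\xi$ is less than $1$.

Suppose that $\RR\neq\wt\K$. Let $\lambda>0$ be the norm of $\wt T$ on $\wt\K\ominus\RR$, and let $W\subset\wt\K\ominus\RR$ be the corresponding eigenspace. It is nonzero, finite-dimensional, and invariant under all $P_i$ and $Q_j$. Taking orthogonal complements inside $\ran P_1$ and $\ran P_2$, we can write $\wt\K\ominus\RR$ as the sum of the four $\wt T$-invariant subspaces
$$
\RR_1^\perp\otimes\xi_2,\qquad\xi_1\otimes\RR_2^\perp,\qquad\RR_1^\perp\otimes\xi_2^\perp,\qquad(\RR_1\ominus\C\xi_1)\otimes\RR_2^\perp .
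$$
On the first two, the norm of $\wt T$ is at most $\lambda$. As $\wt T$ is a tensor product, its norm on the last two is then at most $\kappa\lambda<\lambda$. So $W$ lies in the sum of the first two, which means that $P_1+P_2=1$ on $W$.

In the same way, $Q_1+Q_2=1$ on $W$. By \eqref{eq:Rij}, $W$ meets each $\ran P_i\cap\ran Q_j$ trivially. This contradicts Lemma~\ref{lem:oblique}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We restore the index $n$. Since $\xi_n\to\Omega$, we have $\|\psi_n-\omega\|\to0$, and so $\widehat E^{(n)}_i\to E_i$ in norm. Also $\omega(1-e_n)\to0$, so $e_n\to1$ strongly. Extend $P_i^{(n)}$ by zero to $\K$. For $a\in M$,
$$
e_na\xi_n\to a\Omega,\qquad P_i^{(n)}(e_na\xi_n)=e_n\widehat E_i^{(n)}(a)\xi_n\to E_i(a)\Omega .
$$
Thus $P_i^{(n)}$ converges strongly to the projection $p_i:a\Omega\mapsto E_i(a)\Omega$.

By Lemma~\ref{lem:corner}, each $P_i^{(n)}$ is a tensor product of projections on $\K_1'$ and $\K_2'$. Passing to weak limits along a subsequence, we get $p_i=G_1\otimes G_2$ with $0\leq G_j\leq1$. Since $p_i\Omega=\Omega$, we have $G_j\Omega_j'=\Omega_j'$.

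Let $b_j\in N_j$. Then $E_i(b_1)\Omega=G_1b_1\Omega_1'\otimes\Omega_2'$, so $E_i(b_1)$ is fixed by $F_1$. Similarly, $E_i(b_2)$ is fixed by $F_2$. Moreover,
$$
E_i(b_1b_2)\Omega=G_1b_1\Omega_1'\otimes G_2b_2\Omega_2'=E_i(b_1)E_i(b_2)\Omega .
$$
As $\Omega$ is separating, we have proved that
\begin{equation}\label{eq:key}
E_i(N_j)\subset M_{ij},\qquad E_i(b_1b_2)=E_i(b_1)E_i(b_2).
\end{equation}

The products $b_1b_2$ span a $\sigma$-weakly dense subspace of $M$, and \eqref{eq:key} shows that $E_iF_j$ and $F_jE_i$ agree on them. The normal map $E_iF_j$ has range $M_{ij}$ and does not increase $L$. This gives (i).

By \eqref{eq:key} again, $M_i=E_i(M)$ is generated by $M_{i1}\subset N_1$ and $M_{i2}\subset N_2$. So $M$ is generated by the four algebras $M_{ij}$. Applying $F_j$, we see that $N_j$ is generated by $M_{1j}\subset M_1$ and $M_{2j}\subset M_2$. This gives (ii).
\qed

\begin{rem}\label{rem:alg}
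Let $\A\subset M$ be a $*$-algebra whose Lipschitz elements are $\sigma$-weakly dense in $M$. Suppose that $\A=\A_1\odot\A_2=\B_1\odot\B_2$ with $\A_i\subset M_i$ and $\B_j\subset N_j$. All slice maps preserve $\A$, so \eqref{eq:key} gives
$$
\A_i=(\A_i\cap\B_1)\odot(\A_i\cap\B_2),\qquad\B_j=(\A_1\cap\B_j)\odot(\A_2\cap\B_j).
$$
The same holds for $C^*$-algebras and minimal tensor products. In both cases the element $a$ of Step 1 can be chosen in $\A$. It is then enough that $X$ be connected and that the diameter of $X_1$, computed with elements of $\A_1$ only, be finite.
\end{rem}

\section{Interlude on one-point spaces}\label{sec:pt}

Call a spectral triple $O$ a \emph{point} if its algebra is $\C$. Multiplying by a point changes neither the algebra nor $L$, but it can add multiplicities or a mass term to $D$. Points do not factor uniquely. For example, the product of two points $(\C,\C^2,m_i\sigma_1,\sigma_3)$ depends only on $m_1^2+m_2^2$. We therefore treat points as units.

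An isomorphism $\theta:M\to M'$ is a \emph{stable equivalence} from $X$ to $X'$ if it is induced by an isomorphism $X\times O\cong X'\times O'$ for some points $O,O'$. We then write $X\sim X'$. Stable equivalences can be composed, inverted and tensored, and they preserve $L$. The next proposition says that they forget only the grading and the spectrum. Its proof is a variant of Specht's trace criterion \cite{Spe}.

\begin{prop}\label{prop:stable}
For an isomorphism $\theta:M\to M'$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[a)] there is a unitary $U:\HH\to\HH'$ with $UDU^*=D'$ and $UaU^*=\theta(a)$ for all $a\in M$;
\item[b)] $\theta$ is a stable equivalence, and $\tr\,e^{-tD^2}=\tr\,e^{-tD'^2}$ for all $t>0$.
\end{itemize}
\end{prop}

\begin{proof}
The unitary $\frac{1+\gamma}2\otimes1+\frac{1-\gamma}2\otimes\sigma_1$ identifies $X\times(\C,\C^2,0,\sigma_3)$ with the double of $(M,\HH,D)$, and the double does not involve $\gamma$. So (a) implies (b).

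Assume (b). By \eqref{eq:D2}, the points $O$ and $O'$ have the same heat trace. For $b\in\B(\HH)$ and $\nu\in\R$, let
$$
b_\nu=\sum_\mu\Pi_{\mu+\nu}\,b\,\Pi_\mu=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-i\nu t}e^{itD^2}be^{-itD^2}\,dt
$$
in the weak topology. In $X\times O$, the same operation applied to $b\otimes1$ gives $b_\nu\otimes1$.

Let $w$ be a word, possibly empty, in the operators $a_\nu$ and $[D,a]_\nu$, with $a\in M$ Lipschitz. Let $w'$ be the corresponding word for $X'$, with $\theta(a)$ in place of $a$. The isomorphism $X\times O\cong X'\times O'$ carries $w\otimes1$ to $w'\otimes1$. Taking traces against the heat operators and dividing by the heat trace of $O$, we get $\tr(we^{-tD^2})=\tr(w'e^{-tD'^2})$ for all $t>0$. Hence
\begin{equation}\label{eq:trace}
\tr(w\Pi_\mu)=\tr(w'\Pi'_\mu)\qquad\forall\,\mu .
\end{equation}

Let $\nu(w)$ be the sum of the indices in $w$, and $|w|$ its parity. On $\HH^0$ we have
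\begin{equation}\label{eq:rules}
\Pi_\mu w=w\Pi_{\mu-\nu(w)},\qquad Dw=(-1)^{|w|}wD+\delta w,\qquad D^2\Pi_\mu=\mu\Pi_\mu .
\end{equation}
Here $\delta w$ is the linear combination of words given by the graded Leibniz rule, starting from $\delta a_\nu=[D,a]_\nu$ and $\delta[D,a]_\nu=\nu a_\nu$. The trace of $wD\Pi_\mu$ is $0$ if $w$ is even, and is $\frac12\tr(\delta w\,\Pi_\mu)$ if $w$ is odd. By \eqref{eq:trace}, it equals the trace of $w'D'\Pi_\mu'$.

The operators $w\Pi_\mu$ and $wD\Pi_\mu$ span a nondegenerate $*$-algebra $\mathcal T$ of finite-rank operators. Products and adjoints in $\mathcal T$ are computed from \eqref{eq:rules} and from the formulas $(a_\nu)^*=(a^*)_{-\nu}$ and $([D,a]_\nu)^*=-[D,a^*]_{-\nu}$. These rules are the same for $X'$. Thus corresponding linear combinations $z,z'$ satisfy $\tr(z^*z)=\tr(z'^*z')$, and $z\mapsto z'$ is a well-defined trace-preserving $*$-isomorphism $\mathcal T\to\mathcal T'$.

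It is isometric, since $\|z\|=\lim_k\tr((z^*z)^k)^{1/2k}$, so it extends to the norm closures. A nondegenerate $C^*$-algebra of compact operators is a direct sum of elementary algebras, and the multiplicity of each summand is the rank of its minimal projections \cite[\S1.4]{Arv}. Each summand has a minimal projection in one of the finite-dimensional algebras $\Pi_\mu\mathcal T\Pi_\mu$. So the multiplicities agree, and the isomorphism is implemented by a unitary $U$. This unitary carries $\Pi_\mu$, $D\Pi_\mu$ and $\Pi_{\mu+\nu}a\Pi_\mu=a_\nu\Pi_\mu$ to their counterparts for $X'$, which gives (a).
\end{proof}

For a von Neumann subalgebra $N\subset M$ with $\sigma$-weakly dense Lipschitz elements, put $X|_N=(N,\HH,D,\gamma)$, and put $\pt(X)=X|_\C$. A \emph{splitting} of $X$ is a pair $(N,N^c)$ of subalgebras that some stable equivalence $X\sim X_1\times X_2$ carries to $(M_1,M_2)$. We then call $N$ a \emph{direct factor}. The triple $X$ is \emph{prime} if $M\neq\C$ and its only direct factors are $\C$ and $M$. We record three facts.

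\begin{itemize}
\item[(S1)] For a splitting, $X|_N\sim X_1\times\pt(X_2)\sim X_1$. Hence $ab\mapsto a\otimes b$ is a stable equivalence from $X\times\pt(X)$ to $X|_N\times X|_{N^c}$. These two triples have the same Dirac operator $\widehat D$ on $\HH\otimes\HH$. By Proposition~\ref{prop:stable}, there is a unitary $S$ commuting with $\widehat D$ such that
\begin{equation}\label{eq:swap}
S(ab\otimes1)S^*=a\otimes b\qquad\forall\,a\in N,\ b\in N^c .
\end{equation}
Conversely, let $N$ and $N^c$ have dense Lipschitz elements and generate $M$. If such an $S$ exists, then they form a splitting, by the same proposition.

\item[(S2)] If $B_1\subset N$ and $B_2\subset N^c$ have dense Lipschitz elements, then $(B_1,B_2)$ is a splitting of $X|_{B_1\vee B_2}$. This follows by restricting the equivalence.

\item[(S3)] Two splittings come from isomorphisms $X\times O\cong X_1\times X_2$ and $X\times O'\cong Y_1\times Y_2$, after absorbing points into the factors. They are then both realized by decompositions of the single triple $X\times O\times O'$, whose Gibbs state on $M$ is $\omega$. So Theorem~\ref{thm:main} applies to splittings.
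\end{itemize}

\section{Prime factorization}\label{sec:prime}

We can now give the precise form of \eqref{eq:intro}.

\begin{thm}\label{thm:prime}
Let $X$ be a spectral triple of finite diameter. Let $(M_i)_{i\in I}$ be the family of all its direct factors for which $X_i:=X|_{M_i}$ is prime. For $J\subset I$, put $M_J=\bigvee_{i\in J}M_i$.
\begin{itemize}
\item[i)] The set $I$ is at most countable, and $M$ is the tensor product of the $M_i$ with respect to $\omega$. The splittings of $X$ are exactly the pairs $(M_J,M_{I\setminus J})$. For finite $J$, one has $X|_{M_J}\sim\prod_{i\in J}X_i$.
\item[ii)] One has $\sum_{i\in I}\diam(X_i)^2\leq\diam(X)^2$. In particular, each stable equivalence class occurs only finitely often among the $X_i$.
\item[iii)] Let $X'$ be another triple of finite diameter, with primes $(X'_i)_{i\in I'}$. Then stable equivalences $X\to X'$ correspond bijectively, by restriction, to bijections $s:I\to I'$ together with stable equivalences $\theta_i:X_i\to X'_{s(i)}$.
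\end{itemize}
\end{thm}

\noindent
Following Park \cite{Park}, let $\Iso(X)$ be the group of automorphisms of $M$ implemented by unitaries commuting with $D$. By Proposition~\ref{prop:stable}, it is the group of stable equivalences from $X$ to itself. So (iii) gives the following.

\begin{cor}\label{cor:iso}
Let $Z_\alpha$ be the inequivalent primes of $X$, with multiplicities $m_\alpha$. Then
$$
\Iso(X)\cong\prod_\alpha\big(\Iso(Z_\alpha)^{m_\alpha}\rtimes\mathfrak S_{m_\alpha}\big).
$$
\end{cor}

\begin{cor}\label{cor:cancel}
Let $X,Y,Z$ have finite diameter. If $X\times Z\simeq Y\times Z$, or if $X^n\simeq Y^n$ for some $n\geq1$, then $X\simeq Y$.
\end{cor}

\noindent
The products in this corollary are not assumed to have finite diameter. The grading cannot be recovered in general, as one sees by taking $Z=(\C,\C^2,0,\sigma_3)$.

\subsection{Proof of the factorization theorem}

Let $X$ have finite diameter, and let $\mathfrak B$ be the set of its direct factors. They all have finite diameter, so Theorem~\ref{thm:main} applies to any two splittings $(N,N^c)$ and $(B,B^c)$. Together with (S2), it gives
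\begin{equation}\label{eq:four}
X|_N\sim X|_{N\cap B}\times X|_{N\cap B^c}.
\end{equation}
If $B=N$, the theorem gives $N^c=N^c\cap B^c=B^c$. So a direct factor determines its complement.

Given a finite decomposition $X\sim\prod_kX|_{R_k}$ and a splitting $(B,B^c)$, apply \eqref{eq:four} to each $R_k$. We obtain a finer decomposition, in which $B$ and $B^c$ are generated by the algebras $R_k\cap B$ and $R_k\cap B^c$ respectively. By induction, any finitely many direct factors are groupings of a single decomposition. Hence $\mathfrak B$ is a Boolean algebra for $\cap$, $\vee$ and $N\mapsto N^c$.

By \eqref{eq:four} and associativity, the direct factors of $X|_N$ are the elements of $\mathfrak B$ contained in $N$. So the $M_i$ are the atoms of $\mathfrak B$. It remains to show that there are enough of them.

For $N\in\mathfrak B$, let $E_N$ be the slice map of $\omega$ onto $N$. Let $p_N$ be the projection of $\K$ onto $[N\Omega]$, so that $p_Na\Omega=E_N(a)\Omega$.

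\begin{lemma}\label{lem:compact}
Every sequence $N_k$ in $\mathfrak B$ has a subsequence along which $p_{N_k}\to p_N$ and $p_{N_k^c}\to p_{N^c}$ strongly, for some $N\in\mathfrak B$.
\end{lemma}

\begin{proof}
Choose unitaries $S_k$ as in \eqref{eq:swap}. The unitaries commuting with $\widehat D$ form a strongly compact group, because $\widehat D$ has compact resolvent. So we may assume that $S_k\to S$ strongly. Then
$$
\pi_k(a)=S_k(a\otimes1)S_k^*\ \longrightarrow\ \pi(a)=S(a\otimes1)S^*
$$
strongly, and $\pi$ is a normal embedding of $M$ in $M\otimes M$. As $S$ commutes with $\widehat D$, we have $(\omega\otimes\omega)\circ\pi=\omega$.

Put $E=(\id\otimes\omega)\circ\pi$ and $E'=(\omega\otimes\id)\circ\pi$. The same formulas with $\pi_k$ give $E_{N_k}$ and $E_{N_k^c}$. So $p_{N_k}$ and $p_{N_k^c}$ converge strongly to the maps $a\Omega\mapsto E(a)\Omega$ and $a\Omega\mapsto E'(a)\Omega$, which are therefore orthogonal projections. Hence
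$$
\|(\pi(a)-a\otimes1)(\Omega\otimes\Omega)\|^2=2\|a\Omega\|^2-2\|E(a)\Omega\|^2=2\|(a-E(a))\Omega\|^2 .
$$
Thus $N:=E(M)$ is the von Neumann algebra $\{a:\pi(a)=a\otimes1\}$. Likewise, $N^c:=E'(M)$ is $\{b:\pi(b)=1\otimes b\}$. By lower semicontinuity, $E$ and $E'$ do not increase $L$. So both algebras have dense Lipschitz elements.

The vector $\pi_k(a)(\Omega\otimes\Omega)$ is fixed by $p_{N_k}\otimes p_{N_k^c}$. In the limit we get
$$
\pi(a)=(E\otimes E')(\pi(a))\in N\otimes N^c=\pi(N\vee N^c).
$$
So $M=N\vee N^c$, and $(N,N^c)$ is a splitting by (S1).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:prime}, points (i) and (ii).}
Give $\mathfrak B$ the topology of strong convergence of the projections $p_N$. It is metrizable. By Lemma~\ref{lem:compact}, it is compact and $N\mapsto N^c$ is continuous. Intersection is continuous too, since $p_{N\cap B}=p_Np_B$ by Theorem~\ref{thm:main}(i).

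A theorem of Strauss \cite{Str} (see also \cite{BH}) states that a compact Hausdorff topological Boolean algebra is isomorphic to the power set of its atoms. Thus the elements of $\mathfrak B$ are the suprema of the sets $J\subset I$.

We check that the supremum of $J$ is $M_J$. The algebras $M_{J_0}$, for finite $J_0\subset J$, form an increasing net in $\mathfrak B$. By compactness, the strong limit of their projections is $p_B$ for some $B\in\mathfrak B$. Then $B$ contains every $M_{J_0}$, and $E_{M_{J_0}}(a)\to a$ strongly for all $a\in B$. So $B=M_J$, which is therefore the supremum.

In particular $M=M_I$. Finite families of atoms belong to one decomposition, for which $\omega$ is a product state. The nonzero subspaces $[M_i\Omega]\ominus\C\Omega$ are therefore mutually orthogonal, and $I$ is at most countable. This proves (i).

The inequality in (ii) follows from Lemma~\ref{lem:pyth}(iii). Equivalent primes have the same diameter, and it is positive, so multiplicities are finite.
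\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:prime}, point (iii).}
A stable equivalence maps atoms to atoms, and by (i) it is determined by its restrictions to them. Conversely, let $s$ and the $\theta_i$ be given. For finite $J$, the map $\bigotimes_{i\in J}\theta_i$ is a stable equivalence
$$
X|_{M_J}\times\pt(X')\sim X'|_{M'_{s(J)}}\times\pt(X).
$$
The two sides have the same heat trace. By Proposition~\ref{prop:stable}, the equivalence is implemented by a unitary $U_J:\HH\otimes\HH'\to\HH'\otimes\HH$ that intertwines the two Dirac operators.

These Dirac operators do not depend on $J$ and have compact resolvent. So the net $U_J$ has a unitary strong cluster point $U$, which intertwines them and implements every $\theta_i$. By (i), $U$ gives $X\times\pt(X')\simeq X'\times\pt(X)$. By Proposition~\ref{prop:stable}, it induces the required stable equivalence.
\qed

\medskip
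\noindent\textbf{Proof of Corollary \ref{cor:cancel}.}
Consider a finite product of triples of finite diameter, with algebras $R_1,\dots,R_n$. It is connected by Lemma~\ref{lem:pyth}(iv), and Theorem~\ref{thm:main} applies to $(R_k,R_k^c)$ and any other splitting.

Let $N$ be a prime direct factor of the product. Then $(N\cap R_k,N\cap R_k^c)$ is a splitting of $N$, so $N\subset R_k$ or $N\subset R_k^c$. Since $\bigcap_kR_k^c=\C$, we have $N\subset R_k$ for exactly one $k$. By Theorem~\ref{thm:main} and (S2), $N$ is a direct factor of $R_k$. Conversely, every prime direct factor of an $R_k$ is one of the product. So multiplicities of primes add under products.

As multiplicities are finite, either hypothesis implies that $X$ and $Y$ have the same primes with the same multiplicities. So $X\sim Y$ by Theorem~\ref{thm:prime}(iii). Heat traces are positive and multiplicative, so those of $X$ and $Y$ agree. Proposition~\ref{prop:stable} gives $X\simeq Y$.
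\qed

\subsection{Noncommutative tori}\label{sec:tori}

Let $\Gamma\subset\R^n$ be a lattice and $\vartheta$ a real antisymmetric bilinear form. Let $M$ be generated by unitaries $U_k$, $k\in\Gamma$, with $U_kU_l=e^{i\pi\vartheta(k,l)}U_{k+l}$, acting regularly on $\ell^2(\Gamma)\otimes\mathbb S$. Here $\mathbb S$ is a finite-dimensional graded Clifford module with Clifford multiplication $c$, and $D$ acts as $c(k)$ on the $k$-th summand. Averaging over the action of the dual torus, as in \cite{Rie}, shows that the diameter is finite.

\begin{prop}
The splittings of this triple correspond to the decompositions $\Gamma=\Gamma_1\oplus\Gamma_2$ with $\Gamma_1\perp\Gamma_2$ and $\vartheta(\Gamma_1,\Gamma_2)\subset\Z$.
\end{prop}

\begin{proof}
Such a decomposition gives a splitting, because any two nonzero graded Clifford modules become isomorphic after tensoring with suitable graded vector spaces.

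Conversely, the dual torus acts by isometries. It is a divisible group, so it has no nontrivial action on a finite set. By Corollary~\ref{cor:iso}, it preserves every prime, and hence every direct factor. The two algebras of a splitting are thus generated by the $U_k$ with $k$ in subgroups $\Gamma_1$ and $\Gamma_2$, and $\Gamma=\Gamma_1\oplus\Gamma_2$. For $k\in\Gamma_1$ and $l\in\Gamma_2$, the unitaries $U_k$ and $U_l$ commute, so $\vartheta(k,l)\in\Z$. The operators $[D,U_k]=U_k\otimes c(k)$ and $[D,U_l]=U_l\otimes c(l)$ anticommute, so $k\perp l$.
\end{proof}

For example, a two-torus is prime whenever $\vartheta$ is not integral on $\Gamma$. For $\vartheta=0$, Theorem~\ref{thm:prime} reduces to the unique orthogonal decomposition of lattices \cite{Kne}.

\section{The importance of being bounded}\label{sec:ex}

The diameter can be infinite because the space is unbounded, or because it is disconnected. Both can destroy uniqueness.

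\subsection{A product of two oscillators}

Let $G$ be the triple with algebra $L^\infty(\R)$, acting on $L^2(\R)\otimes\C^2$, with grading $\sigma_3$ and
$$
D=\begin{pmatrix}0&x-\partial_x\\ x+\partial_x&0\end{pmatrix}.
$$
The square of $D$ is a pair of harmonic oscillators, so $G$ is finitely summable. As $L(f)=\|f'\|_\infty$, it is connected and has infinite diameter.

The Dirac operator of $G\times G$ is Witten's deformation of $\mathrm d+\mathrm d^*$ on $\R^2$ by the function $(x_1^2+x_2^2)/2$. It commutes with rotations. Rotating by $\pi/4$ gives a second decomposition, in which $N_1$ and $N_2$ consist of the functions of $x_1+x_2$ and of $x_1-x_2$. All four algebras $M_i\cap N_j$ equal $\C$, so the conclusion of Theorem~\ref{thm:main} fails. This is the counterpart of de Rham's Euclidean factor.

\subsection{Sums of cubes}

Let $Z=(\C^2,\C^2,\sigma_1,\sigma_3)$ be the two-point space, let $1=(\C,\C,0,1)$, and let $\oplus$ denote disjoint union. The polynomial identity of Nakayama and Hashimoto \cite{NH} gives
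$$
(1\oplus Z)\times(1\oplus Z^2\oplus Z^4)\ \cong\ (1\oplus Z\oplus Z^2)\times(1\oplus Z^3).
$$
The four factors are pairwise inequivalent, since their algebras have dimensions $3$, $21$, $7$ and $9$.

They are also prime. The connected components of a product are the products of the components, by Lemma~\ref{lem:pyth}(iv). Each of the four triples has two or three components, so in any splitting of it one factor is connected. The dimension of the algebra of that factor divides the dimension of the algebra of every component. One component has algebra $\C$, so the factor is a point. Hence even the equivalence classes of the primes are not unique for disconnected triples.

\section{Conclusion}

Three additivity relations hold in a product of spectral triples: for $D^2$, for $L^2$ and for the oscillation. The first provides states and operators that respect every decomposition at once. The second shows that averaging over two decompositions preserves the Lipschitz bound. The third is incompatible with oblique axes once the diameter is finite. Together they show that the factors of a spectral triple are intrinsic, although Pythagoras' equality for the spectral distance fails in general.

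We have not classified the failures of Theorem~\ref{thm:main} for connected triples of infinite diameter. We expect them all to come from oscillators, on ordinary or Moyal spaces, but we do not prove this. We also do not know whether $\theta$-summability can be dropped. Finally, our proof uses the Dirac operator and not only the distance. It leaves open whether a similar refinement theorem holds for isomorphisms that merely preserve the Lipschitz seminorm.

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{AW} H.~Araki and E.J.~Woods, \emph{Complete Boolean algebras of type I factors}, Publ. RIMS 2 (1966), 157--242.
\bibitem{Arv} W.~Arveson, \emph{An Invitation to $C^*$-Algebras}, Springer, 1976.
\bibitem{AK} A.~Austad and D.~Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178.
\bibitem{AF} S.~Avgustinovich and D.~Fon-Der-Flaass, \emph{Cartesian products of graphs and metric spaces}, European J. Combin. 21 (2000), 847--851.
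\bibitem{BH} G.~Bezhanishvili and J.~Harding, \emph{On the proof that compact Hausdorff Boolean algebras are powersets}, Order 33 (2016), 263--268.
\bibitem{Con89} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.
\bibitem{Con94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem{Cun} F.~Cunningham Jr., \emph{$L$-structure in $L$-spaces}, Trans. Amer. Math. Soc. 95 (1960), 274--299.
\bibitem{DA} F.~D'Andrea, \emph{Pythagoras theorem in noncommutative geometry}, arXiv:1507.08773.
\bibitem{DM} F.~D'Andrea and P.~Martinetti, \emph{On Pythagoras theorem for products of spectral triples}, Lett. Math. Phys. 103 (2013), 469--492; arXiv:1203.3184.
\bibitem{dR} G.~de Rham, \emph{Sur la r\'eductibilit\'e d'un espace de Riemann}, Comment. Math. Helv. 26 (1952), 328--344.
\bibitem{EH} J.-H.~Eschenburg and E.~Heintze, \emph{Unique decomposition of Riemannian manifolds}, Proc. Amer. Math. Soc. 126 (1998), 3075--3078.
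\bibitem{FL} T.~Foertsch and A.~Lytchak, \emph{The de Rham decomposition theorem for metric spaces}, Geom. Funct. Anal. 18 (2008), 120--143.
\bibitem{Ish} Y.~Ishiki, \emph{Cancellation and uniqueness of finite roots for products of compact metric spaces}, arXiv:2612.05613.
\bibitem{Kaad} J.~Kaad, \emph{External products of spectral metric spaces}, arXiv:2304.03979.
\bibitem{Kne} M.~Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. 127 (1954), 105--106.
\bibitem{Lyt} A.~Lytchak, \emph{A question of Ulam and a theorem of de Rham}, arXiv:2610.00200.
\bibitem{NH} T.~Nakayama and J.~Hashimoto, \emph{On a problem of G.~Birkhoff}, Proc. Amer. Math. Soc. 1 (1950), 141--142.
\bibitem{OP} N.~Ozawa and S.~Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004), 223--234.
\bibitem{Park} E.~Park, \emph{Isometries of noncommutative metric spaces}, Proc. Amer. Math. Soc. 123 (1995), 97--105.
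\bibitem{Rie} M.A.~Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998), 215--229.
\bibitem{Sab} G.~Sabidussi, \emph{Graph multiplication}, Math. Z. 72 (1960), 446--457.
\bibitem{Spe} W.~Specht, \emph{Zur Theorie der Matrizen II}, Jahresber. Deutsch. Math.-Verein. 50 (1940), 19--23.
\bibitem{Str} D.~Papert Strauss, \emph{Topological lattices}, Proc. London Math. Soc. 18 (1968), 217--230.
\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.
\bibitem{Tsi} B.~Tsirelson, \emph{Noise as a Boolean algebra of $\sigma$-fields}, Ann. Probab. 42 (2014), 311--353.
\bibitem{Vid} M.~Vidmar, \emph{Fock structure of complete Boolean algebras of type I factors and of unital factorizations}, arXiv:2302.11804.
\end{thebibliography}

\end{document}
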